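# Gauge invariance of non separable minisuperspaces for almost every cosmological constant

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Flat and open Friedmann-Robertson-Walker universes, and the diagonal Bianchi models of class A other than type IX, are turned into ordinary gauge systems without solving the Hamilton-Jacobi equation. Any number of scalar fields is allowed, and their potential may change its sign. For every smooth confining or periodic potential it is proved that a global canonical gauge, and end point terms making the action gauge invariant, exist for all values of the cosmological constant outside a set of Hausdorff dimension zero. Potentials with plateaus or flat directions are also treated. For the flat isotropic universe with a confining potential the exceptional values are characterized exactly. Examples show that there can be uncountably many of them, that a global phase time may exist at such a value, and that the result fails for closed universes.

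## 1. INTRODUCTION

The action $S=\int(p_i\,dq^i/d\tau-NH)\,d\tau$ of a parametrized system is not invariant under all the transformations generated by its constraint $H\approx0$. Its variation is

$$\delta_\epsilon S=\left[\epsilon\left(p_i\frac{\partial H}{\partial p_i}-H\right)\right]_{\tau_1}^{\tau_2},\tag{1}$$

and for a constraint quadratic in the momenta this prevents the use of canonical gauges in the path integral$^{1}$. Two things are needed to remove the difficulty: an end point term which cancels (1)$^{2,3}$, and a gauge condition which selects exactly one point of every orbit.

De Cicco and Simeone$^{4}$ obtained both from a complete solution of the Hamilton-Jacobi (H-J) equation. They applied the method to Friedmann-Robertson-Walker (FRW) universes which are empty or contain a free massless field, and they pointed out that a gauge depending only on the coordinates is not available when the potential changes its sign. The method was later extended to the Kantowski-Sachs and Taub universes and to string cosmologies$^{5,6,7}$, always by separation of variables.

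For non separable models one usually takes as a clock the scale factor or York's extrinsic time$^{8,9}$. As we shall see, neither gives a global gauge once the potential has both a negative region and a de Sitter critical point. Global obstructions were studied by Hájíček and collaborators$^{10,11}$, and Dittrich, Höhn, Koslowski and Nelson$^{12}$ have argued that a generic cosmological model has no smooth reduced phase space.

In the present work we remove both the separability and the definite sign of the potential, for a large class of models with non positive spatial curvature. We prove that such a model is globally an ordinary gauge system unless its cosmological constant is finely tuned (Theorem 1). For confining potentials we identify the solutions responsible for the exceptions (Theorem 2). The proof combines two known ingredients: the conjugacy between the cosmological constant and the four-volume$^{13}$, and the smooth parametrizations introduced by Yomdin and Gromov in the study of entropy$^{14,15}$. We then give the reduced path integral, and examples which show the limits of the result.

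## 2. PARAMETRIZED COSMOLOGICAL MODELS

Let $e^\Omega$ be the scale factor and let $x=(\phi,\beta)$ collect finitely many scalar fields $\phi$ and anisotropies $\beta$. Some of the fields may be angles. We consider the constraint

$$H=\frac14e^{-3\Omega}\left(|\pi_x|^2-\pi_\Omega^2\right)+e^{3\Omega}\left[\Lambda+V(\phi)+\rho(\Omega,x)\right]\approx0\tag{2}$$

under two hypotheses:

1) The potential $V$ is $C^\infty$ and bounded below, and each of its derivatives is bounded on each set $V\le c$.

2) The function $\rho$ is zero or a finite sum

$$\rho=\sum_jc_j\,e^{-m_j\Omega+b_j\cdot x},\qquad m_j>0,\tag{3}$$

where the $b_j$ have no component along the angles, and for some $\mu>0$

$$\rho\ge0,\qquad-\partial_\Omega\rho\ge\mu\left(\rho+|\nabla_\phi\rho|\right).\tag{4}$$

We call $V$ *confining* if the sets $V\le c$ are compact. Hypothesis 1) holds for all smooth confining or periodic potentials, and also for potentials like $e^{\phi}$ or $(1-e^{-\phi})^2$.

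Hypothesis 2) holds for flat and open FRW universes ($\rho=0$ and $\rho=e^{-2\Omega}$). It holds for the diagonal Bianchi types I, II, VI$_0$, VII$_0$ and VIII, whose curvature term is $e^{-2\Omega}$ times a non negative combination of exponentials of $\beta$. Dust and radiation may be added. The models with matter of ref. 4 are those with one field, $V=0$, and $\rho=0$ or $e^{-2\Omega}$.

Let ${\cal A}$ be the set of values of $\Lambda$ for which there is a sequence $\phi_k$ with $\Lambda+V(\phi_k)\to0$ and $\nabla V(\phi_k)\to0$. These are the values for which there is a Minkowski critical point, possibly at infinity. The set ${\cal A}$ is closed. For a confining or periodic potential it is the set of critical values of $-V$, which has Hausdorff dimension zero by Sard's theorem for $C^\infty$ functions$^{16}$. For the other two potentials above it is finite.

As coordinates in the phase space, whose dimension we call $d$, we use $z=(\Omega,x,h,\xi)$ with

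$$h=-\tfrac12e^{-3\Omega}\pi_\Omega,\qquad\xi=\tfrac12e^{-3\Omega}\pi_x .$$

The constraint surface $\Sigma$ is then

$$L(z)\equiv h^2-|\xi|^2-V-\rho=\Lambda,\tag{5}$$

and on it the equations of motion in proper time $t$ (that is, with $N=1$) are

$$\dot\Omega=h,\quad\dot x=\xi,\quad\dot h=-3|\xi|^2+\tfrac12\partial_\Omega\rho,\quad\dot\xi=-3h\xi-\tfrac12\nabla_x(V+\rho).\tag{6}$$

They do not contain $\Lambda$. Hence they define a single vector field $X$, with flow $\Phi_t$ and first integral $L$, which describes all values of the cosmological constant at once. The flow need not be defined for all $t$.

The canonical one-form can be written

$$p_i\,dq^i=\tfrac23\theta+\tfrac13d\pi_\Omega,\qquad\theta=e^{3\Omega}(dh+3\xi\cdot dx).\tag{7}$$

From (6) we obtain $\theta(X)=\frac12e^{3\Omega}\partial_\Omega\rho\equiv g$ and

$$\iota_Xd\theta=3e^{3\Omega}\left[h\,dh+3h\,\xi\cdot dx-\tfrac12\partial_\Omega\rho\,d\Omega+\dot\xi\cdot dx-\xi\cdot d\xi\right]=\tfrac32e^{3\Omega}dL.\tag{8}$$

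The Lie derivative of $\theta$ is therefore $\frac32e^{3\Omega}dL+dg$. Integrating along the flow,

$$\frac32\left(\int_0^Te^{3\Omega(t)}dt\right)dL=\Phi_T^*\theta-\theta-\int_0^T\Phi_t^*dg\;dt.\tag{9}$$

The coefficient of $dL$ is proportional to the four-volume. We shall use (9) to show that $\Lambda$ is almost constant on a well parametrized family of universes which begin small, become very large and end small.

## 3. GAUGE INVARIANCE AND END POINT TERMS

In this section $H$ is any smooth constraint and $\Phi_t$ is its flow. A smooth function $\chi(q,p)$ is a *global gauge* if every orbit in $\Sigma$ meets $\chi=0$ exactly once, with $[\chi,H]\neq0$ at that point. A *global phase time* is a function whose bracket with $H$ is positive on $\Sigma$$^{10}$. A *return* to a set $K$ is a piece of orbit $z(t)$, $0\le t\le T$, with both ends in $K$.

The facts in this section are essentially known. The criterion goes back to Duistermaat and Hörmander$^{17}$ and to the theory of proper actions$^{18}$, and the end point terms to refs. 2 and 3. We derive them in the form which we need.

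### A. Criterion for a global gauge

*A global gauge exists if and only if, for each compact $K\subset\Sigma$, the returns to $K$ have bounded duration and lie in one compact set.*

Both conditions exclude fixed points, so that $dH\ne0$ on $\Sigma$ and $\Sigma$ is a manifold.

Suppose that $\chi$ is a global gauge. The time $Q^0(z)$ elapsed since the orbit of $z$ crossed $\chi=0$ is smooth, by the implicit function theorem. A return to $K$ lasts at most $2\max_K|Q^0|$. It lies in the compact set of the points $\Phi_{-uQ^0(z)}(z)$ with $z\in K$, $0\le u\le1$.

Conversely, assume the condition on the returns. Then the union of the orbits which meet a given compact set is closed. Exhaust $\Sigma$ by compact sets $K_j$, $j\ge1$, each in the interior of the next, and take $K_j$ empty for $j\le0$. Let $F_j$ be the closed union of the orbits meeting $K_j$, and $O_j$ the open union of those meeting its interior. As $F_{j-2}\subset O_{j-1}$, there is a smooth $w_j\ge0$ of compact support which is positive on $K_j\setminus O_{j-1}$ and whose support avoids $F_{j-2}$.

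Put $w=\sum w_j$. Only finitely many terms contribute on each $F_i$. Moreover $w$ is positive somewhere on every orbit, as is seen by taking the first $K_j$ which the orbit meets. Define

$$Q^0(z)=-\frac{\int t\,w(\Phi_tz)\,dt}{\int w(\Phi_tz)\,dt},\tag{10}$$

with the integrals taken over the whole orbit. For $z$ in a compact set the integrands are supported in a compact part of the domain of the flow, so $Q^0$ is smooth. It satisfies $Q^0(\Phi_tz)=Q^0(z)+t$. It vanishes on each orbit, because $-Q^0(z)$ is an average of times at which the orbit exists. Any smooth extension of $Q^0$ off $\Sigma$ is then a global gauge.

### B. The gauge invariant action

Let $\chi$ be a global gauge. The surface $\Gamma$ given by $\chi=H=0$ is the reduced phase space; we denote by $\vartheta$ the restriction of $p_i\,dq^i$ to it.

For $y$ on $\chi=0$ and near $\Gamma$, the map $(y,t)\to\Phi_t(y)$ is a local diffeomorphism. It takes the points with $y\in\Gamma$ diffeomorphically onto $\Sigma$, and so it is a diffeomorphism between neighbourhoods of these two surfaces. There we define $Q^0=t$, $P_0=H$ and

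$$B_0=-\int_0^{Q^0}\left(p_i\frac{\partial H}{\partial p_i}-H\right)(\Phi_uy)\,du.\tag{11}$$

The form $p_i\,dq^i+dB_0-P_0\,dQ^0$ vanishes on the Hamiltonian vector field of $H$. The contraction of its differential with this field is $-dH+dH=0$. The form is therefore the pull-back, along the orbits, of its restriction to $\chi=0$, and this restriction is $p_i\,dq^i$.

We repeat the argument inside $\chi=0$ with the flow of $\chi$, which crosses $\Gamma$ transversally. It gives a function $B_1(y)$, zero on $\Gamma$, such that $p_i\,dq^i+dB_1$ is there the pull-back of $\vartheta$. With $B=B_0+B_1$ we have, in a neighbourhood of the whole of $\Sigma$,

$$p_i\,dq^i+dB=P_0\,dQ^0+\vartheta.\tag{12}$$

Hence

$${\cal S}\equiv S+[B]_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\left(P_0\frac{dQ^0}{d\tau}-NP_0\right)d\tau+\int\vartheta.\tag{13}$$

This is the action of an ordinary gauge system. It is invariant under $\delta Q^0=\epsilon$, $\delta N=d\epsilon/d\tau$, with no condition at the end points. The variable $Q^0$ is a global phase time, and the smooth functions on $\Gamma$ are observables which separate all the orbits.

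The gauge may also depend on $\tau$. Given a smooth family of global gauges, we replace $B$ by $B-f(y,\tau)$, where $f$ is the value of $B$ at the point of the orbit $y$ selected at the instant $\tau$. The new term vanishes on $\Sigma$ in that gauge, so that ${\cal S}$ and $S$ weigh those paths equally, as required in ref. 4. Such families exist whenever one global gauge does: multiply $H$ by a positive function which makes its flow complete, and take $Q^0-\tau$ for the rescaled constraint.

## 4. EXISTENCE OF A GLOBAL GAUGE

Let ${\cal E}$ be the set of values of $\Lambda$ for which the constraint (2) has no global gauge.

**Theorem 1.** *Under hypotheses 1) and 2), the set ${\cal E}\setminus{\cal A}$ has Hausdorff dimension zero. In particular, if $V$ is confining or periodic, the model has a global gauge and the gauge invariant action (13) for all $\Lambda$ outside a set of Hausdorff dimension zero.*

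The proof occupies subsections A to D. We fix a compact set $K$ of the phase space on which $L$ takes no value in ${\cal A}$, and study the returns to $K$ for all $\Lambda$ together. Angles are lifted to the real line, with their initial values in one period. The letter $C$ denotes constants which depend only on the model and on $K$.

### A. Estimates along a return

By (4) and (6), $h$ does not increase, so it is bounded by its values at the ends. The constraint (5) and the equation for $\dot h$ then give

$$|h|+|\xi|+|V|+\rho\le C,\qquad\int_0^T\left(|\xi|^2+\rho+|\nabla_\phi\rho|\right)dt\le C.\tag{14}$$

Next we show that $h$ cannot remain close to zero. As $L(K)$ is compact and avoids ${\cal A}$, the quantity $|\Lambda+V|+|\nabla V|$ has a positive lower bound, valid for all $\phi$ and all $\Lambda\in L(K)$.

Suppose that on a unit interval of time $|h|\le h_0\le1$, and that this interval contributes at most $h_0^2$ to the integral in (14). The path of $\phi$ then has length at most $h_0$, so that $V$ and $\nabla V$ vary by at most $Ch_0$. The average of (5) over the interval gives $|\Lambda+V|\le Ch_0$. Now average the $\phi$ components of the last equation (6) with a fixed smooth weight vanishing at the ends, and integrate $\dot\xi$ by parts. This gives $|\nabla V|\le Ch_0$.

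For a small enough $h_0>0$, which we now fix, these two bounds are impossible. Thus each unit interval with $|h|\le h_0$ contributes more than $h_0^2$ to (14). The set of times with $|h|\le h_0$ is an interval, and its length is therefore at most $C$.

Put $s=\min(t,T-t)$. We integrate $\dot\Omega=h$ from the initial end if $h(t)\ge0$, and from the final end otherwise. We also apply the Schwarz inequality to $\dot x=\xi$, starting from the nearer end. The results are

$$\Omega(t)\ge h_0s-C,\qquad|b_j\cdot x(t)|\le C(1+\sqrt s).\tag{15}$$

Fix $0<m\le3$ with $m<m_j$ for all $j$. Then (15) yields

$$e^{-m_j\Omega+b_j\cdot x}\le Ce^{-m\Omega}\le C.\tag{16}$$

By hypothesis 1), the set $V\le c+1$ contains a neighbourhood of fixed width of the set $V\le c$. Together with (14) and (16), this shows that there is $r_0\in(0,1]$ such that $X$ and each of its derivatives are bounded within distance $r_0$ of the returns, uniformly in $T$. We call $\lambda$ the bound for the first derivative.

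### B. The number of distinguishable returns

*Let $0<\varepsilon,\eta<1$. For each integer $n$, the returns with $T\ge n$ can be divided into at most $C_{\varepsilon,\eta}\,e^{\eta n}$ classes, so that two returns of one class are within distance $\varepsilon$ at the times $0,1,\dots,n$.*

Divide $[0,n]$ into blocks of integer length $M$, the last one possibly shorter. Call a block quiet if $h$ decreases by less than $\delta$ in it. At most $C/\delta$ blocks are not quiet.

In a quiet block $\int|\xi|^2dt\le\delta/3$, while $|\dot\xi|\le C$. Hence $\xi$ tends to zero with $\delta$, uniformly on the block. We can thus choose $\delta=\delta(M,\varepsilon)$ so that, in a quiet block beginning at $t_0$, the return stays within $\varepsilon/4$ of the straight line

$$z(t_0)+(t-t_0)\,h(t_0)\,e_\Omega ,$$

where $e_\Omega$ is the unit vector along $\Omega$.

Now divide the phase space into cubic cells of diameter $\varepsilon/(2M+2)$. For each return record which blocks are not quiet, the cell occupied at the beginning of each block, and the cells occupied at all integer times of the blocks which are not quiet. Two returns with the same record are within $\varepsilon$ at all integer times.

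It remains to count the records. There are finitely many choices for the first cell. As $|\dot z|\le C$, there are at most $(CM^2/\varepsilon)^d$ choices for each later one. The number of records is then at most

$$C_{M,\varepsilon}\,(n+1)^{C/\delta}\,(CM^2/\varepsilon)^{dn/M}.$$

The statement follows on choosing $M$ with $d\ln(CM^2/\varepsilon)<\eta M/2$.

### C. Smooth parametrization of a class

Let $I=(0,1)^d$, let $D_a$ be the closed ball of radius $a$ in ${\bf R}^d$, and let $\|F\|_r$ be the supremum of the derivatives of $F$ of orders $1$ to $r$.

We use the Yomdin-Gromov algebraic lemma$^{14,15}$ (see Theorem 1 of ref. 19). It states that a semialgebraic subset of a unit cube is the union of the images of finitely many $C^r$ maps with $\|\cdot\|_r\le1$, defined on an open unit cube of the dimension of the set. Their number is bounded in terms of $r$, the dimensions, and the number and degrees of the defining polynomials. Yomdin's argument gives the following consequence.

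*Let $\zeta:I\to D_2$ satisfy $\|\zeta\|_r\le1$, and let $G:D_3\to{\bf R}^d$ satisfy $\|G\|_r\le A$, with $A\ge1$. Then $(G\circ\zeta)^{-1}(D_1)$ is covered by the images of at most $c(r,d)A^{d/r}$ maps $\psi:I\to I$ such that*

$$\|\psi\|_r\le1,\qquad\|G\circ\zeta\circ\psi\|_r\le1,\qquad G\circ\zeta\circ\psi(I)\subset D_2.\tag{17}$$

Indeed, the $r$-th derivative of $F=G\circ\zeta$ is at most a constant times $A$. Cover $I$ with open subcubes whose side is a small constant times $A^{-1/r}$, and rescale each to $I$. On each of them $F$ then differs from its Taylor polynomial $P$ of degree $r-1$ by a map which, with its derivatives up to order $r$, is bounded by $1/2$. Thus

$$F^{-1}(D_1)\subset P^{-1}(D_{3/2})\subset F^{-1}(D_2).$$

Apply the algebraic lemma to the graph of $P$ over the middle set, adding dummy variables if its dimension is less than $d$. We obtain a bounded number of maps $\psi$ for which $\psi$, $P\circ\psi$ and hence $F\circ\psi$ have bounded norms. A further covering by a bounded number of subcubes reduces these norms to 1. All the constants here depend only on $r$ and $d$.

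We now iterate (17) along a return. Given $\eta$, choose first $r$ and then an integer $\ell$ such that

$$c(r,d)\,e^{\lambda\ell d/r}\le e^{\eta\ell}.$$

Let $\bar z$ be a return with $n\ell\le T<(n+1)\ell$, $n\ge1$, and define

$$G_k(y)=\varepsilon^{-1}\left[\Phi_\ell\big(\bar z(k\ell)+\varepsilon y\big)-\bar z\big((k+1)\ell\big)\right],\qquad k=0,\dots,n-1.$$

If $3\varepsilon e^{\lambda\ell}<r_0$, Gronwall's inequality shows that $G_k$ is defined on $D_3$ and has first derivative at most $e^{\lambda\ell}$. Its derivative of order $i\ge2$ is at most $C_{i,\ell}\,\varepsilon^{i-1}$. We can therefore fix $\varepsilon$, independently of $\bar z$ and $n$, so that $\|G_k\|_r\le e^{\lambda\ell}$.

Cover $D_1$ with finitely many affine contractions $\zeta_0:I\to D_2$. Apply (17) successively, putting $\zeta_{k+1}=G_k\circ\zeta_k\circ\psi_k$. After $n$ steps we have at most $Ce^{\eta n\ell}$ maps

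$$Z=\bar z(0)+\varepsilon\,\zeta_0\circ\psi_0\circ\dots\circ\psi_{n-1}.$$

Their images contain the initial point of every orbit which is within $\varepsilon$ of $\bar z$ at the times $0,\ell,\dots,n\ell$. Since

$$\Phi_{k\ell}\circ Z=\bar z(k\ell)+\varepsilon\,\zeta_k\circ\psi_k\circ\dots\circ\psi_{n-1},$$

we have, on the whole of $I$ and for $0\le t\le n\ell$,

$$|\Phi_t\circ Z-\bar z(t)|\le r_0,\qquad\|\Phi_t\circ Z\|_1\le1.\tag{18}$$

### D. The values of $\Lambda$ which allow long returns

We pull back the identity (9), with $n\ell$ in place of $T$, by one of the maps $Z$. Constants $C'$ may now depend on $\eta$, but not on $n$.

Let $\Omega_*$ be the maximum of $\Omega$ along $\bar z$ in $[0,n\ell]$. By (15), $\Omega_*\ge h_0n\ell/2-C$. The bounds (18) give three estimates:

1) The four-volume is at least $e^{3\Omega_*}/C$, because $|h|\le C$.

2) The two terms with $\theta$ are at most $C'$, because $\Omega\le C'$ at $t=0$ and at $t=n\ell$.

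3) The last term is at most $Cn\ell\,e^{(3-m)\Omega_*}$, because (16) implies $|dg|\le Ce^{(3-m)\Omega}$.

Therefore

$$|d(L\circ Z)|\le C'\left(e^{-3\Omega_*}+n\ell\,e^{-m\Omega_*}\right)\le C'e^{-\gamma n\ell},\qquad\gamma=\frac{mh_0}4.\tag{19}$$

The exponent $\gamma$ does not depend on $\eta$. As $I$ is convex, the values of $L\circ Z$ lie in an interval of length $C'e^{-\gamma n\ell}$.

Take one $\bar z$ in each of the classes of subsection B, formed over the interval $[0,n\ell]$. We conclude that the values of $\Lambda$ which admit a return with $n\ell\le T<(n+1)\ell$ are covered by $C'e^{2\eta n\ell}$ intervals of length $C'e^{-\gamma n\ell}$.

Let ${\cal E}_K$ be the set of values of $\Lambda$ which admit arbitrarily long returns to $K$. For any $n_0$ it is covered by the intervals with $n\ge n_0$. If $a>2\eta/\gamma$, the sum of the $a$-th powers of their lengths is at most a constant times

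$$\sum_{n\ge n_0}e^{(2\eta-a\gamma)n\ell},$$

which tends to zero as $n_0\to\infty$. So ${\cal E}_K$ has dimension at most $2\eta/\gamma$. As $\eta$ is arbitrary, its dimension is zero.

Finally, exhaust the open set $L\notin{\cal A}$ by a sequence of compact sets $K$, each in the interior of the next. The union of the sets ${\cal E}_K$ has dimension zero. If $\Lambda$ is outside this union and outside ${\cal A}$, the returns to any compact subset of $\Sigma$ have bounded duration. By (14) they also lie in one compact set. The criterion of subsection 3.A then gives a global gauge, and Theorem 1 is proved.

### E. The exceptional values for a confining potential

By the *flat model* we mean (2) with $\rho=0$ and no anisotropies. Let ${\cal R}$ be the set of values of $\Lambda$ for which the flat model has a solution defined for all $t$, with $h$ bounded and $h(0)=0$. Such a solution is either static, or a universe which expands and then contracts without a curvature singularity.

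**Theorem 2.** *Let $V$ be smooth and confining. Then ${\cal E}={\cal R}$ for the flat model, and ${\cal E}\subset{\cal R}$ for every model of section 2 with the potential $V$. The set ${\cal R}$ has Hausdorff dimension zero. It is closed if the critical values of $V$ are bounded.*

If $\Lambda\in{\cal A}$ the flat model has a static solution, which is a fixed point. Hence $\Lambda\in{\cal R}$ and the flat model has no global gauge. For the first two assertions we may thus suppose $\Lambda\notin{\cal A}$.

Let $\Lambda\in{\cal E}$ for any of the models. Then there are returns to one compact set with $T_k\to\infty$. Let $t_k$ be a time at which $\Omega$ is largest. By (15), $\Omega(t_k)\to\infty$. As $h$ is bounded, $t_k$ and $T_k-t_k$ tend to infinity, and $h(t_k)=0$.

The variables $(\phi,h,\xi)$ remain in a compact set. By (16), $\rho$ and its first derivatives tend to zero on bounded intervals around $t_k$. After shifting $t_k$ to the origin, a subsequence of $(\phi,h,\xi)$ converges to a bounded solution of (5) and (6) with $\rho=0$ and $h(0)=0$, defined for all $t$. This solution has $h\ge h_0$ for $t\le-C$. Its velocities $\xi_\beta$ obey $\dot\xi_\beta=-3h\xi_\beta$, and so they can be bounded as $t\to-\infty$ only if they vanish. Hence $\Lambda\in{\cal R}$.

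Conversely, let $\Lambda\in{\cal R}$. The argument of subsection A which limits the time spent near $h=0$ uses only a bound for $h$. It shows that on the given solution $h$ has a positive limit in the past and a negative limit in the future. Thus $\Omega\to-\infty$ at both ends.

For large $u$, take the piece of the solution between the two times at which $\Omega=-u$, and add $u$ to $\Omega$. This is again a solution of the flat model. Its ends have $\Omega=0$ and lie in a fixed compact set, and its duration diverges with $u$. So the flat model has no global gauge.

The dimension of ${\cal R}$ now follows from Theorem 1 applied to the flat model.

To see that ${\cal R}$ is closed, note that $\int|\xi|^2dt$ is finite on the solutions which define it. The averages used in subsection A then give $\nabla V\to0$ and $V\to h(\pm\infty)^2-\Lambda$ as $t\to\pm\infty$. These limits of $V$ are therefore critical values. If the critical values are bounded, the monotonic function $h$ is bounded uniformly for $\Lambda$ in a bounded set, and so are $\phi$ and $\xi$. A sequence of such solutions with $\Lambda_k\to\Lambda$ then has a subsequence converging to one with the value $\Lambda$. This completes the proof.

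## 5. PATH INTEGRAL QUANTIZATION: EXAMPLES

For $\Lambda\notin{\cal E}$ we can use the action (13) in the Faddeev-Popov integral, with any global gauge $\chi'$. At each instant the integration on $N$ gives $\delta(P_0)$. Since every orbit is cut exactly once,

$$\int dQ^0dP_0\,\delta(P_0)\,\delta(\chi')\,|[\chi',H]|=1$$

at every point of $\Gamma$. Hence

$$\int Dq\,Dp\,DN\,\delta(\chi')\,|[\chi',H]|\,e^{i{\cal S}}=\int Dy\,\exp\left(i\int\vartheta\right),\tag{20}$$

where $y(\tau)$ is a path in $\Gamma$ and $Dy$ is built from the Liouville measure. The right side does not contain $\chi'$. If $B$ is replaced by $B-f$, the exponent acquires the term $-i[f]_{\tau_1}^{\tau_2}$.

### A. Separable systems and flat universes

Two end point terms which cancel (1) differ on $\Sigma$ by a constant along each orbit. If they vanish in the same global gauge, they coincide on $\Sigma$. So (11) agrees with the terms obtained from the H-J equation when these are available.

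For the relativistic particle, with $H=p_0^2-p^2-m_0^2$ and the gauge $x^0=\tau$, the integrand of (11) is $2m_0^2$ and $Q^0=(x^0-\tau)/2p_0$. We recover the term $B=-m_0^2(x^0-\tau)/p_0$ of ref. 4.

When $\rho=0$ we have $\theta(X)=0$. Then (7) shows that on $\Sigma$, for any potential, $B=-\pi_\Omega/3$ up to an observable.

### B. Potentials with de Sitter and anti-de Sitter vacua

Consider a flat or open FRW universe in which $\Lambda+V$ takes negative values and also has a positive critical value. A tilted double well with one vacuum of each sign is the simplest case.

There is an expanding de Sitter orbit with $h>0$ throughout, and a contracting one with $h<0$ throughout. No surface of constant York time meets both.

The potential term of (2) also vanishes somewhere, so $\Sigma$ contains a point with all the momenta zero. Its orbit satisfies $q^i(-t)=q^i(t)$. A surface $\chi(q^i)=0$ misses this orbit, is tangent to it, or cuts it at least twice.

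Thus neither York's gauge nor any intrinsic gauge is global. Nevertheless, for a confining polynomial $V$, Theorem 2 gives a global gauge and the reduction (20) for all $\Lambda$ outside a closed set of dimension zero.

### C. A global phase time without a global gauge

Take the flat model with $V=-\cos6\phi$, where $\phi$ is an angle, and $\Lambda=0$. This value is not in ${\cal A}$, and $\Sigma$ is smooth. Equations (5) and (6) have the solution

$$\sin3\phi=\tanh3t,\qquad h=-\tanh3t,\qquad\xi=\frac1{\cosh3t}.\tag{21}$$

It is the cosmological counterpart of Gremm's thick domain wall$^{20}$; the fine tuning of such walls is discussed in ref. 21. By Theorem 2 the model has no global gauge.

However, the function ${\cal T}=-e^{-\Omega}(h+\xi V'/36)$ satisfies on $\Sigma$

$$e^\Omega[{\cal T},H]=h^2+3\xi^2+\frac{h\xi V'}9+\frac{V'^2}{72}-\frac{V''\xi^2}{36}\ \ge\ h^2+2\xi^2-\frac23|h\xi|+\frac{V'^2}{72}.$$

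The last expression is positive if $h$ or $\xi$ is not zero. If both vanish, the constraint gives $V=0$ and then $V'^2=36$. So ${\cal T}$ is a global phase time. A global gauge always yields a global phase time, as used in refs. 4 and 5, but the converse is false.

Now add a second angle, and take $V=-\cos6\phi_1+U(\phi_2)$ with $U$ smooth and $|U|<1/2$. Choose $U$ increasing on an arc in which $U'$ vanishes exactly on a Cantor set. It then has uncountably many critical values $c$. For each of them (21), with $\phi_2$ at the critical point, is a solution with $\Lambda=-c$.

None of these values of $\Lambda$ is in ${\cal A}$, because the critical values of $V$ have modulus greater than $1/2$. Thus "of dimension zero" cannot be replaced by "countable" in Theorem 1.

### D. A closed universe

Let $V=\phi^2$ and $\rho=-e^{-2\Omega}+\frac12e^{-4\Omega}$. This describes a closed universe with radiation, and it violates (4). The point $z=0$ is an equilibrium with $\Lambda=1/2$, of the saddle-center type studied in ref. 22. The linearized equations are $\ddot\Omega=2\Omega$ and $\ddot\phi=-\phi$.

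By (7) and (8), the field $e^{-3\Omega}X$ is Hamiltonian. Its eigenvalues at the equilibrium are $\pm\sqrt2$ and $\pm i$. Lyapunov's center theorem therefore gives a continuous family of periodic orbits with $\phi=a\cos t+O(a^2)$ and $\Omega,h=O(a^2)$. On them

$$\Lambda=\tfrac12-a^2+O(a^3),\qquad\oint p_i\,dq^i=2\oint e^{3\Omega}(\xi^2-h^2)\,dt=2\pi a^2+O(a^3).$$

An end point term must satisfy $[B,H]=-p_i\,\partial H/\partial p_i$ on $\Sigma$, which would force $\oint p_i\,dq^i=0$. Hence, for a whole interval of values of $\Lambda$, there is neither a global gauge nor a single valued end point term.

## 6. DISCUSSION

Separability of the H-J equation provides explicit end point terms, but it is not what makes them exist. For the models considered here the only obstruction to a global gauge, apart from Minkowski critical points, comes from universes which remain large for an arbitrarily long time and then return to a bounded region of the phase space. Their four-volume is exponentially large, and this confines the cosmological constant to exponentially short intervals.

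Outside a set of dimension zero, a model with a confining or periodic potential therefore has a smooth reduced phase space and a complete set of smooth observables. The generic failure expected in ref. 12 does not occur in this class, although closed universes can be obstructed for an open set of values of $\Lambda$.

The result has some limits. The gauge (10) is defined by integrals along the orbits, and we do not obtain it in closed form. When $\rho\neq0$, we have shown only that $\Lambda\notin{\cal R}$ is sufficient for a global gauge. The theorems are statements about the classical system: they justify the gauge fixing in (20), but the remaining functional integral on $\Gamma$ is formal, as it is in ref. 4.

Finally, ref. 4 suggested that for a potential of non definite sign the states would have to be identified by functions of both coordinates and momenta. Theorem 1 shows that smooth functions of this kind, labelling all the orbits, exist globally for almost every $\Lambda$ outside ${\cal A}$. The choice of a commuting set among them must still be made for each model.
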